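# Vortices on the two-sphere beyond the integrable radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov's vortex equations on $S^2$ descend from the instanton equations on $S^2\times H^2$ and are integrable when the squared ratio of radii $\tau$ equals 1. We treat all other values of $\tau$. An $N$-vortex has $N+1$ moments, which define a point of $\mathbb CP^N$. We prove that a given point is attained if and only if $|\tau-1|>N/2+1-r$, where $r$ is the rank of its Hankel matrix, and that for $\tau\le 3/2$ it is attained at most once. Hence vortices with even $N$ exist for every $\tau>0$, and vortices with odd $N$ exist exactly when $|\tau-1|>1/2$. For $0<\tau\le3/2$, $\tau\ne1$, the moduli space with $N=2d-2$ is the space of rational maps of degree $d$ modulo Möbius transformations of the target.

## 1 Introduction and summary

Imposing a symmetry on four-dimensional instantons yields vortex equations on a surface. Popov [1] did this for the gauge group SU(1,1) on $S^2\times H^2$, with radii $R_1$ and $R_2$. Rescaled to the unit sphere, his equations read
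$$\bar\partial_A\phi=0,\qquad iF_A=(|\phi|^2-\tau)\,\omega,\qquad \tau=R_1^2/R_2^2. \tag{1.1}$$
Here $\omega$ is the area form, $A$ is a unitary connection on a line bundle $E$ of degree $N\ge0$, and $\phi$ is a section with $N$ zeros. (Our fields are the complex conjugates of those in [1], where the Chern number is therefore $-N$.) Popov found a Lax pair for $\tau=1$ and argued that any vortex number occurs once $\tau$ is large enough. The values $\tau=0$ and $\tau<0$ give the Jackiw–Pi and Ambjørn–Olesen equations [3].

The integrable case is well understood. Manton [2] built solutions with $N=2d-2$ from the space $\mathrm{Rat}_d$ of rational maps of degree $d$, and asked whether $N$ can be odd. At $\tau=1$ there are no other solutions [4], and the moduli space is $\mathrm{Rat}_d/\mathrm{PSU}(2)$; see also [5].

Much less is known for $\tau\neq1$. Ono [6] proves existence when $\tau+N/2$ is small and shows that regular solutions form a manifold of dimension $2N$. With prescribed zeros, (1.1) is a singular mean field equation. The Chen–Lin degree [7] then gives solutions in many cases, but it requires $\tau+N/2\notin\mathbb Z$ and vanishes for $\tau>N/2+2$. Rotationally symmetric solutions are studied in [8]. For $N=0$, all solutions are constant if $\tau\le2$, $\tau\ne1$ [9], and there are others if $2<\tau<3$ [10].

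In this paper we label vortices by moments instead of zeros. Let $z$ be a stereographic coordinate and $s(z)$ a polynomial of degree at most $N$ with the same zeros as $\phi$. Put
$$\xi_j=\int_{S^2}\frac{z^j}{s(z)}\,|\phi|^2\,\omega,\qquad j=0,\dots,N. \tag{1.2}$$
We call $[\xi]\in\mathbb CP^N$ the *class* of the vortex. Let $r(\xi)$ be the rank of the Hankel matrix $(\xi_{i+j})$, where $0\le i\le\lfloor N/2\rfloor$ and $0\le j\le\lceil N/2\rceil$.

**Theorem.** *Let $N\ge0$, $\tau>-N/2$, $\tau\neq1$, and $[\xi]\in\mathbb CP^N$.*

*(a) An $N$-vortex of class $[\xi]$ exists if and only if*
$$|\tau-1|>\frac N2+1-r(\xi). \tag{1.3}$$

*(b) If $\tau\le3/2$, it is unique up to gauge transformations.*

**Corollary 1.** *For $\tau>0$, $N$-vortices exist if and only if $N$ is even or $|\tau-1|>1/2$.*

**Corollary 2.** *For $0<\tau\le3/2$, $\tau\neq1$ and $N=2d-2$ even, the moduli space is homeomorphic to*
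$$\{[\xi]\in\mathbb CP^N:\det(\xi_{i+j})\ne0\}\cong\mathrm{Rat}_d/\mathrm{PGL}(2,\mathbb C).$$
*For $0<\tau<1/2$ and $N$ odd, it is homeomorphic to $\{[\xi]:r(\xi)=(N+1)/2\}$.*

We rewrite (1.1) as the equation of Bradlow and García-Prada for holomorphic extensions [11] (see also [12]), with parameter $\alpha=\tau-1$. A related use of extensions for spherical cone metrics appears in [13]. The Hitchin–Kobayashi correspondence of [11] applies to $\alpha\le0$, and after the rewriting it yields the Theorem for $\tau<1$. The main new case is $\tau>1$, where the relevant functional is neither convex nor bounded below.

We adapt the min–max scheme of Djadli and Malchiodi [14], with a space of chains of divisors in place of barycentres. When the Euler characteristic detects nothing, we show that this space has torsion in its homology. Uniqueness comes from a Bochner identity, related to the one used for $N=0$ in [15].

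Section 2 sets up the rank-two picture and proves that (1.3) is necessary. Section 3 proves uniqueness and section 4 compactness. Section 5 contains the topology needed for the existence proof in section 6. Section 7 treats moduli spaces and instantons.

## 2 Vortices on $S^2$ as connections on a rank-two bundle

**Scalar equation.** Integrals over $S^2$ are taken with respect to $\omega$. We write
$$d=\tfrac N2+1,\qquad \alpha=\tau-1,\qquad \kappa=\tau+\tfrac N2=d+\alpha .$$
Integrating (1.1) gives $\int|\phi|^2=4\pi\kappa$, which explains the assumption $\kappa>0$.

Let $\mathcal P_j=H^0(\mathcal O(j))$ be the polynomials of degree at most $j$. For $f\in\mathcal P_j$ we denote by $|f|^2=f\bar f(1+z\bar z)^{-j}$ the pointwise Fubini–Study norm. Since $(E,\bar\partial_A)\cong\mathcal O(N)$, a vortex modulo gauge is a polynomial $s\in\mathcal P_N$, given up to a phase, together with a real function $u$ of mean zero such that
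$$\Delta u+2|s|^2e^u=2\kappa,\qquad |\phi|^2=|s|^2e^u. \tag{2.1}$$
The moduli space carries the topology of $C^1$ convergence of $(s,u)$. The moments (1.2) are the values on monomials of the linear form
$$\xi(f)=\int\langle f,s\rangle e^u,\qquad f\in\mathcal P_N. \tag{2.2}$$
It is nonzero because $\xi(s)=4\pi\kappa$.

**Rank-two connection.** Let $T$ be the holomorphic tangent bundle, so that $iF_T=\omega$. Let $\theta$ be the tautological $T$-valued $(1,0)$-form, with $i\theta\wedge\bar\theta=\omega$. Let $\ell=\mathcal O$ carry the metric $e^{-u/2}$, so that $iF_\ell=\frac12(\kappa-|\phi|^2)\omega$. Put $\ell^\perp=\ell\otimes E\otimes T\cong\mathcal O(2d)$. On $V=\ell\oplus\ell^\perp$ consider the unitary connection
$$\mathcal A=\begin{pmatrix}A_\ell&\frac1{\sqrt2}\bar\phi\,\bar\theta\\ -\frac1{\sqrt2}\phi\,\theta&A_{\ell^\perp}\end{pmatrix}. \tag{2.3}$$
Its off-diagonal curvature vanishes because $\bar\partial_A\phi=0$. The diagonal entries of $i\mathcal F$ are
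$$iF_\ell+\tfrac12|\phi|^2\omega=\tfrac12(d+\alpha)\omega,\qquad iF_{\ell^\perp}-\tfrac12|\phi|^2\omega=\tfrac12(d-\alpha)\omega .$$
If $\Pi$ is the orthogonal projector onto $\ell$, we obtain
$$i\mathcal F=\Big(\frac d2+\alpha\big(\Pi-\tfrac12\big)\Big)\,\omega . \tag{2.4}$$
The vortex is recovered from $(\mathcal A,\ell)$ through the induced connection on $\mathrm{Hom}(\ell,\ell^\perp)$ and the second fundamental form of $\ell$.

**Splitting type.** The connection (2.3) makes $V$ a holomorphic extension
$$0\to\mathcal O\to V\to\mathcal O(2d)\to0 .$$
Its class lies in $H^1(\mathcal O(-N-2))=\mathcal P_N^*$ and is represented by $\bar\phi\bar\theta/\sqrt2$. By Serre duality it is a nonzero multiple of (2.2).

For any $\xi\ne0$, let $V_\xi$ be the extension with class $\xi$. By Grothendieck's theorem,
$$V_\xi\cong\mathcal O(r)\oplus\mathcal O(r'),\qquad r\le r',\quad r+r'=2d .$$
Define
$$I_j=\{P\in\mathcal P_j:\ \xi(P\,\mathcal P_{N-j})=0\},$$
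so that $I_0=0$ and $I_j=\mathcal P_j$ for $j>N$. This is the image of $H^0(V_\xi(j-2d))$ in $\mathcal P_j$. Hence
$$\dim I_j=(j-r+1)_++(j-r'+1)_+-(j-2d+1)_+ .$$
Thus $r\geq1$ is the least $j$ with $I_j\neq0$. The numbers $c_j=\dim\mathcal P_j/I_j$ have the generating polynomial
$$c(t)=\sum_{j=0}^Nc_jt^j=\frac{(1-t^r)(1-t^{r'})}{(1-t)^2}. \tag{2.5}$$
In particular $r=c_{\lfloor N/2\rfloor}=r(\xi)$. Condition (1.3) becomes
$$\kappa<r\quad\text{or}\quad\kappa>r' . \tag{2.6}$$

**Necessity of (1.3).** Let $\Pi'$ be the orthogonal projector onto a holomorphic line subbundle of $V$ of degree $r'$. The Chern–Weil formula and (2.4) give
$$r'-d=\frac{\alpha}{2\pi}\int\Big(\mathrm{tr}\,\Pi\Pi'-\frac12\Big)-\frac1{2\pi}\|\bar\partial\Pi'\|^2\le|\alpha| . \tag{2.7}$$
If $\alpha\ne0$, equality forces $\Pi'$ to be parallel and equal to $\Pi$ or $1-\Pi$. Then $\phi\equiv0$, which is impossible. Since $r'-d=d-r$, this proves (1.3).

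## 3 Uniqueness for $\tau\le3/2$

**Comparison map.** Take two vortices with the same $\tau$ and the same class, with associated data $(V,\ell,\Pi)$ and $(V',\ell',\Pi')$. There is a holomorphic isomorphism $\iota:V'\to V$ with $\iota(\ell')=\ell$.

By (2.4), the curvature of $U=\mathrm{Hom}(V',V)$ is given by $iF_U=\mathsf F\,\omega$, where $\mathsf F\psi=\alpha(\Pi\psi-\psi\Pi')$. So $\mathsf F$ equals $\alpha$, $0$, $-\alpha$ on the orthogonal summands
$$U_+=\mathrm{Hom}(\ell'^\perp,\ell),\qquad U_0=\{\text{block diagonal maps}\},\qquad U_-=\mathrm{Hom}(\ell',\ell^\perp).$$
The component $\iota_-$ vanishes, so $\mathsf F\iota=\alpha\iota_+$.

**Bochner identity.** Let $\nabla_1,\nabla_{\bar1}$ be covariant derivatives in a unitary frame. On any Hermitian bundle with curvature $\mathsf F$ we have $[\nabla_1,\nabla_{\bar1}]=\mathsf F$, and therefore
$$\|\nabla_1\psi\|^2=\|\nabla_{\bar1}\psi\|^2+\int\langle\mathsf F\psi,\psi\rangle . \tag{3.1}$$
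Put $\eta=\nabla_1\iota$. Since $\nabla_{\bar1}\iota=0$, we get
$$\|\eta\|^2=\alpha\|\iota_+\|^2,\qquad \nabla_{\bar1}\eta=-\alpha\iota_+ . \tag{3.2}$$
In particular $\|\nabla_{\bar1}\eta\|^2=\alpha\|\eta\|^2$.

Now $\eta$ is a section of $T^*\otimes U$, whose curvature is $\mathsf F-1$. Applying (3.1) to $\eta$ gives
$$\|\nabla_1\eta\|^2=(\alpha-1)\|\eta\|^2+\alpha\|\eta_+\|^2-\alpha\|\eta_-\|^2 ,$$
that is,
$$\|\nabla_1\eta\|^2+(1-2\alpha)\|\eta\|^2+\alpha\|\eta_0\|^2+2\alpha\|\eta_-\|^2=0 . \tag{3.3}$$

**Proof of (b).** If $\alpha<0$, then $\eta=0$ by (3.2). If $0<\alpha<1/2$, then $\eta=0$ by (3.3). If $\alpha=1/2$, then (3.3) gives $\eta=\eta_+$ and $\nabla_1\eta=0$. As $\eta$ takes values in $\ell$, (2.3) yields $0=(1-\Pi)\nabla_1\eta=-\phi\eta/\sqrt2$, and again $\eta=0$.

In every case $\iota$ is parallel, and $\iota_+=0$ by (3.2). Hence $\iota^*\iota$ is parallel and commutes with $\Pi'$. It must be scalar, since otherwise $\Pi'$ would be one of its spectral projectors and hence parallel. A multiple of $\iota$ is therefore a unitary equivalence of $(\mathcal A',\ell')$ with $(\mathcal A,\ell)$, and the two vortices are gauge equivalent. ∎

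## 4 Compactness at fixed moments

**Proposition 1.** *Consider $N$-vortices with parameters $\alpha_n\to\alpha>-d$ and classes $[\xi_n]\to[\xi]$, where $r(\xi_n)=r(\xi)$. Suppose that $d+\alpha\notin\mathbb Z$, or that $0<\alpha_n\le\alpha$ for all $n$. Then a subsequence converges to a vortex with parameter $\alpha$ and class $[\xi]$.*

The second alternative says that at a positive resonant value, blow-up cannot occur from below. A similar one-sidedness is known for mean field equations [16]. We prove the proposition in three steps, passing to subsequences freely.

**Limit connection.** By (2.4) the connections $\mathcal A_n$ have uniformly bounded curvature. We use Uhlenbeck compactness and the relative Coulomb gauge [17, Theorems A and F]. After gauge transformations,
$$\mathcal A_n=\mathcal A_\infty+b_n,\qquad \mathrm d_\infty^*b_n=0,$$
where $b_n\to0$ uniformly and weakly in $W^{1,4}$. Denote the corresponding holomorphic bundles by $V_n$ and $V_\infty$. By elliptic estimates, holomorphic maps into $V_n$ with supremum norm 1, from bundles whose $\bar\partial$-operators converge, subconverge in $C^1$ to a nonzero holomorphic map into $V_\infty$.

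Apply this to the inclusions $\mathcal O\to V_n$ with image $\ell_n$. The limit $\sigma$ has $m\ge0$ zeros and spans a line subbundle $\ell_\infty$ of degree $m$. Away from these zeros, $\Pi_n\to\Pi_\infty$ locally in $C^1$. So $(\mathcal A_\infty,\ell_\infty)$ solves (2.4), and it is smooth in a suitable gauge by elliptic regularity.

If $m=0$, the second fundamental forms $\phi_n$ are uniformly bounded. Then (2.1) bounds $u_n$ in $W^{2,4}$, the $s_n$ are bounded too, and the proposition follows. Assume from now on that $m>0$.

**The limit is reducible.** Realize the $V_{\xi_n}$ on one smooth bundle, with $\bar\partial$-operators converging to that of $V_\xi$ and a common subbundle $\ell=\mathcal O$. Choose isomorphisms $g_n:V_{\xi_n}\to V_n$ with $g_n(\ell)=\ell_n$ and $\sup|g_n|=1$. They converge to a nonzero map $g:V_\xi\to V_\infty$ with $g(\ell)\subset\ell_\infty$.

The two bundles have equal degree, so $\det g$ vanishes nowhere or everywhere. The first case would give $m=0$. So $g$ kills a line subbundle $\ell'$ and induces a nonzero map $V_\xi/\ell'\to V_\infty$.

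We claim that $V_\infty$ has a line subbundle $\ell''$ of degree at least $2d-m$.

- If $\ell'=\ell$, then $V_\xi/\ell'$ has degree $2d$, and we take the subbundle spanned by its image.
- If $\ell'\ne\ell$, the image of $g$ lies in $\ell_\infty$, so $m\ge2d-\deg\ell'\ge2d-r'$. A limit of embeddings $\mathcal O(r')\to V_n$ spans a subbundle of degree at least $r'\ge2d-m$.

If $\ell''\ne\ell_\infty$, it maps isomorphically onto $V_\infty/\ell_\infty$, which has degree $2d-m$. If $\ell''=\ell_\infty$, then $m\ge d$ and $H^1(\mathcal O(2m-2d))=0$. In both cases the extension defined by $\ell_\infty$ splits.

The off-diagonal part of (2.4) says that the second fundamental form of $\ell_\infty$ represents this extension harmonically. It therefore vanishes. So $\ell_\infty$ is parallel, and (2.4) gives $m=d+\alpha$. This is a contradiction when $d+\alpha\notin\mathbb Z$.

**Resonant values.** Suppose now that $0<\alpha_n\le\alpha$. Write matrices with respect to the parallel splitting $\ell_\infty\oplus\ell_\infty^\perp$. Let $\gamma_n$ and $w_n$ be the lower left entries of $b_n$ and $\Pi_n$. They take values in $\mathcal L=\mathrm{Hom}(\ell_\infty,\ell_\infty^\perp)$, for which $iF_{\mathcal L}=-\alpha\omega$. Let $1-\vartheta_n$ be the upper left entry of $\Pi_n$, so that $|w_n|^2\le\vartheta_n$.

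Subtracting the equations (2.4) for $\mathcal A_n$ and $\mathcal A_\infty$ gives
$$i(\mathrm d_\infty b_n+b_n\wedge b_n)=\big(\alpha_n(\Pi_n-\tfrac12)-\alpha(\Pi_\infty-\tfrac12)\big)\omega . \tag{4.1}$$
Integrating the upper left entry, we find
$$2\pi(\alpha-\alpha_n)+\alpha_n\int\vartheta_n\le C\|\gamma_n\|^2 .$$
Hence $\|w_n\|\le C\|\gamma_n\|$. Also $\gamma_n\neq0$, for otherwise $\ell_n=\ell_\infty$, although their degrees differ.

The lower left entry of (4.1) and the gauge condition read
$$i\,\mathrm d_\infty\gamma_n=\alpha_nw_n\omega+o(1)|\gamma_n|,\qquad \mathrm d^*_\infty\gamma_n=0 .$$
So $\gamma_n/\|\gamma_n\|$ is bounded in $W^{1,2}$ and converges in $L^2$ to some $\gamma$ with $\|\gamma\|=1$. Likewise $w_n/\|\gamma_n\|$ converges weakly in $L^2$ to some $w$. The limits satisfy
$$i\,\mathrm d_\infty\gamma=\alpha w\,\omega,\qquad \mathrm d_\infty^*\gamma=0 .$$

On compact sets avoiding the zeros of $\sigma$, the bundle $\ell_n$ is the graph of $\tilde w_n=w_n/(1-\vartheta_n)$. Its holomorphicity gives $\bar\partial\tilde w_n+\gamma_n^{0,1}=o(1)|\tilde w_n|$. Thus $\bar\partial w+\gamma^{0,1}=0$ off a finite set. This holds on all of $S^2$, because an $H^{-1}$ distribution supported at finitely many points vanishes.

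It follows that $\gamma+\mathrm d_\infty w$ is a $(1,0)$-form. It is closed, since $i\,\mathrm d_\infty^2w=-\alpha w\,\omega$. It is therefore a holomorphic section of $T^*\otimes\mathcal L$, which has negative degree, so it is zero. Then $\gamma=-\mathrm d_\infty w$ is both exact and coclosed, so $\gamma=0$. This contradicts $\|\gamma\|=1$ and proves Proposition 1. ∎

## 5 Chains of divisors

**The space $M$.** Fix $\xi\ne0$ and an integer $k\geq0$, and give $\mathcal P_k$ the $L^2$ inner product. For an effective divisor $Z$ of degree at most $k$, let $W_Z\subset\mathcal P_k$ be the subspace of polynomials vanishing on $Z$. Let $B_Z$ be the orthogonal projector onto $W_Z^\perp$.

Call $Z$ *admissible* if it is the divisor of an element of $I_{\deg Z}$. Any divisor larger than an admissible one is admissible.

Let $\hat M$ be the set of Hermitian operators
$$B=\sum_{\nu=0}^pt_\nu B_{Z_\nu},\qquad Z_0<\dots<Z_p,\quad t_\nu>0,\quad\sum t_\nu=1 . \tag{5.1}$$
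Let $M\subset\hat M$ be the subset where $Z_0$ is admissible. These are topological order complexes in the sense of Vassiliev [18].

The chain and the weights are determined by the spectral decomposition of $B$. Explicitly, $B\in M$ if and only if $0\le B\le1$ and, for each $t\in[0,1)$, the eigenvectors with eigenvalue at most $t$ span $W_Z$ for an admissible $Z$.

The set $M$ is compact and semialgebraic, so it is a neighbourhood retract in the space of Hermitian operators. It is empty exactly when $k<r$. The set $\hat M$ is star-shaped about $B_0=0$, hence contractible.

**Proposition 2.** *If $k\ge r'$, then $M$ is not contractible.*

We prove this by showing that $H_*(\hat M,M;\mathbb Z)\neq0$.

**Spectral sequence.** Through $Z_0$ and the differences $Z_\nu-Z_{\nu-1}$, the chains in (5.1) with given $p$ form the compact space
$$\bigsqcup\ \mathbb P(\mathcal P_{i_0})\times\dots\times\mathbb P(\mathcal P_{i_p}),\qquad i_0\ge0,\quad i_1,\dots,i_p\ge1,\quad\sum i_\nu\le k .$$
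For $M$, the first factor is replaced by $\mathbb P(I_{i_0})$. The face maps multiply two adjacent factors or drop the last one.

Multiplication of polynomials makes $\mathcal R=\bigoplus_iH_*(\mathbb P(\mathcal P_i))$ a ring. The hyperplane class pulls back to the sum of the two hyperplane classes, so linear subspaces of dimensions $n$ and $n'$ multiply with coefficient $\binom{n+n'}{n}$. Thus $\mathcal R\subset\mathbb Q[x,y]$, where an $n$-dimensional linear subspace of $\mathbb P(\mathcal P_i)$ has class $x^{i-n}y^n/n!$. The basis elements with $n<\dim I_i$ span the ideal $\bigoplus_iH_*(\mathbb P(I_i))$. The quotient $\mathcal C$ has rank $c_i$ in degree $i$.

Filtering by $p$ gives a spectral sequence converging to $H_*(\hat M,M)$ [19]. Its first page is the complex
$$K_p=\bigoplus\mathcal C_{i_0}\otimes\mathcal R_{i_1}\otimes\dots\otimes\mathcal R_{i_p}\otimes x^{\,k-\sum i_\nu}.$$
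This is the degree $k$ part of the normalized bar complex of $(\mathcal C,\mathcal R,\mathbb Z[x])$, with $y$ acting as zero on $\mathbb Z[x]$. All the projective spaces have homology in even degrees only, so the total degree has the parity of $p$.

Replacing each basis element $x^{i-n}y^n/n!$ by the monomial $x^{i-n}y^n$ gives a subcomplex $K'\subset K$ of finite index. It is the bar complex of $(\mathcal C',\mathbb Z[x,y],\mathbb Z[x])$, where $\mathcal C'$ is the corresponding monomial quotient. Its homology is $\mathrm{Tor}^{\mathbb Z[x,y]}(\mathcal C',\mathbb Z[x])$ in degree $k$, which is the homology of the two-term complex
$$\mathcal C'_{k-1}\xrightarrow{\ y\ }\mathcal C'_k . \tag{5.2}$$

**Euler characteristic.** If $r'\le k\le N+1$, then (5.2) and (2.5) give
$$\chi(\hat M,M)=c_k-c_{k-1}=-1 .$$
So Proposition 2 holds in this range.

**Torsion.** If $k\ge N+2$, both terms of (5.2) vanish, so $K'$ is acyclic. Then $H_*(K)=H_*(K/K')$ is finite. The alternating product of the orders of a complex of finite groups is unchanged on passing to homology. Applying this to $K/K'$ and to the later pages gives
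$$\sum_n(-1)^n\log|H_n(\hat M,M)|=\sum_p(-1)^p\log[K_p:K'_p]. \tag{5.3}$$

The Hilbert series of $\mathcal C$ and $\mathcal R$ are $c(t)$ and $\rho(t)=(1-t)^{-2}$. Now count each basis element $x^{i-n}y^n/n!$ with weight $\log n!$. This replaces $c$ by a polynomial $\tilde c$ of degree at most $N$. It replaces $\rho$ by $\tilde\rho=\varphi/(1-t)$, where $\varphi=\sum_n\log(n!)\,t^n$. The right side of (5.3) is the coefficient of $t^k$ in
$$\frac1{1-t}\sum_{p\ge0}(-1)^p\Big(\tilde c\,(\rho-1)^p+p\,c\,\tilde\rho\,(\rho-1)^{p-1}\Big)=(1-t)\,\tilde c-(1-t)^2\varphi\,c .$$
The first term has degree at most $N+1<k$. Moreover $(1-t)^2\varphi=\sum_{n\ge2}t^n\log\frac n{n-1}$. Therefore
$$\sum_n(-1)^n\log|H_n(\hat M,M)|=-\sum_{i=0}^Nc_i\log\frac{k-i}{k-i-1}<0 .$$
So $H_*(\hat M,M)\neq0$, and Proposition 2 is proved. ∎

## 6 Existence of vortices

**Functional.** Fix $\xi\neq0$. Let $X$ be the space of real $H^1$ functions of mean zero, and let $\mathcal E(u)=\int|\nabla u|^2$. Put
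$$D(u)=\min\Big\{\int|f|^2e^u:\ f\in\mathcal P_N,\ \xi(f)=1\Big\},\qquad J_\kappa(u)=\frac{\mathcal E(u)}{16\pi\kappa}-\log D(u).$$
Fixing a cohomology class in this way follows the Donaldson functional studied on hyperbolic surfaces in [20].

By the Moser–Trudinger inequality, $D$ is smooth and weakly continuous, with compact differential. In particular, bounded Palais–Smale sequences of $J_\kappa$ subconverge.

The minimizer $f_u$ in the definition of $D(u)$ satisfies $\int\langle f,f_u\rangle e^u=D(u)\xi(f)$ for all $f$. At a critical point of $J_\kappa$, the function $u$ solves (2.1) with $s=(4\pi\kappa/D(u))^{1/2}f_u$. So critical points are vortices of class $[\xi]$.

For an integer $k\ge0$, define a positive operator $G(u)$ on $\mathcal P_k$ by
$$(G(u)f,f)=D(u)^{-1}\int|f|^2e^u .$$
Let $\lambda(u)$ be its least eigenvalue.

**Lemma 1.** *If $0<\kappa<k+1$, then $\lambda(u)\le Ce^{J_\kappa(u)}$ for all $u\in X$.*

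*Proof.* By density we may take $u$ smooth. For a probability measure $\mu$, let $U^\mu$ be the mean zero potential with $-\Delta U^\mu=4\pi\mu-1$. It is bounded below. Put $I(\mu)=\int U^\mu\,\mathrm d\mu=\mathcal E(U^\mu)/4\pi$.

Since $I$ is lower semicontinuous, some $\mu$ maximizes $\int u\,\mathrm d\mu-\frac\kappa2I(\mu)$. The first variation and the Cauchy–Schwarz inequality give, almost everywhere,
$$u-\kappa U^\mu\le\int u\,\mathrm d\mu-\kappa I(\mu)\le\sqrt{\frac{\mathcal E(u)I(\mu)}{4\pi}}-\kappa I(\mu)\le\frac{\mathcal E(u)}{16\pi\kappa}. \tag{6.1}$$

Rotate the sphere so that $U^\mu\le0$ at $z=0$. Then $\psi=\kappa\log(1+z\bar z)-\kappa U^\mu$ is subharmonic on $\mathbb C$, and $\psi(0)\ge0$.

We use the following form of the Ohsawa–Takegoshi theorem [21]. For every $\varepsilon>0$ and every subharmonic $\psi$ with $\psi(0)>-\infty$, there is an entire function $f$ with $f(0)=1$ and
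$$\int_{\mathbb C}f\bar f\,e^{-\psi}(1+z\bar z)^{-1-\varepsilon}\,\mathrm dx\,\mathrm dy\le C_\varepsilon e^{-\psi(0)}.$$
Take $\varepsilon=k+1-\kappa$. As $U^\mu$ is bounded below, the finiteness of the integral forces $f\in\mathcal P_k$. The estimate then says that $\int|f|^2e^{\kappa U^\mu}\le C$. Since $f(0)=1$, the norm $\|f\|$ is bounded below, and (6.1) proves the lemma. ∎

**Projection onto $M$.** For $L>0$ put
$$\chi_L(x)=\min\{1,\max\{0,\,2+L^{-1}\log x\}\},\qquad \Psi_L(u)=\chi_L(G(u)).$$
The operator $\Psi_L(u)$ depends continuously on $u$.

**Lemma 2.** *If $L_n\to\infty$ and $\lambda(u_n)\le e^{-2L_n}$, then a subsequence of $\Psi_{L_n}(u_n)$ converges to a point of $M$.*

*Proof.* Let $\mu_n=e^{u_n}\omega/D(u_n)$. By the definition of $D$,
$$|\xi(f)|^2\le\int|f|^2\,\mathrm d\mu_n\qquad\text{for } f\in\mathcal P_N. \tag{6.2}$$
Let $e_{i,n}$ be orthonormal eigenvectors of $G(u_n)$, with eigenvalues $x_{i,n}$ in increasing order. We may assume that $e_{i,n}\to e_i$ and $\chi_{L_n}(x_{i,n})\to a_i$. The smallest limit is $a_0=0$.

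Fix $t\in[0,1)$. Let $W$ be the span of the $e_i$ with $a_i\le t$, and let $x_n$ be the largest of the corresponding $x_{i,n}$. Then $x_n\to0$, and $x_{i,n}/x_n\to\infty$ whenever $a_i>t$. Consequently,
$$f_n\to f\ \text{ in }\mathcal P_k\quad\text{and}\quad\int|f_n|^2\,\mathrm d\mu_n=O(x_n)\qquad\Longrightarrow\qquad f\in W. \tag{6.3}$$

Let $Z$ be the divisor of common zeros of $W$, and let $j$ be its degree. A generic element of $W$ has the form $PQ$, where $P$ has divisor $Z$ and $Q$ has no zero on $Z$. Approximate it by combinations of the $e_{i,n}$ with $a_i\le t$. These factor as $P_nQ_n$ with $P_n\to P$ and $Q_n\to Q$.

We have, pointwise on $S^2$,
$$|P_n|^2\le C\sum_{a_i\le t}|e_{i,n}|^2 .$$
Near $Z$ this holds because $|Q_n|$ is bounded below. Away from $Z$ it holds because the right side is bounded below.

Hence $\int|P_n|^2\,\mathrm d\mu_n=O(x_n)$. By (6.3), $P\,\mathcal P_{k-j}\subset W$, so $W=W_Z$. By (6.2), $\xi(P\,\mathcal P_{N-j})=0$, so $Z$ is admissible. As $t$ was arbitrary, the limit operator lies in $M$. ∎

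**Test functions.** Let $k\geq r$. For $B\in M$, take orthonormal eigenvectors $e_i$ with eigenvalues $a_i$, where $a_0=0$. For $\Lambda>0$ put
$$h=\sum_ie^{-\Lambda a_i}|e_i|^2,\qquad \Phi_\Lambda(B)=-2\log h+\frac1{2\pi}\int\log h .$$
This defines a continuous map $\Phi_\Lambda:M\to X$. Let $\delta=1/(4k)$.

**Lemma 3.** *For $u=\Phi_\Lambda(B)$, with constants independent of $B$ and $\Lambda$,*
$$\mathcal E(u)\le16\pi k\Lambda+C,\qquad D(u)\ge C^{-1}e^{\Lambda},\qquad (G(u)e_i,e_i)\le Ce^{-\delta\Lambda}\ \text{ if }a_i\le\delta .$$

*Proof.* We have $\max(|e_0|^2,C^{-1}e^{-\Lambda})\le h\le C$. So the mean of $\log h$ is bounded, and $e^u$ is comparable to $h^{-2}$. The function $\Delta\log h+k$ is nonnegative with integral $4\pi k$. Therefore
$$\mathcal E(\log h)=-\int(\Delta\log h+k)\log h+k\int\log h\le4\pi k\Lambda+C,$$
which is the first estimate.

For the second, let $P\in I_j$ have norm 1 and divisor $Z_0$, the smallest divisor in the chain of $B$. Put $\epsilon^2=e^{-\Lambda}$ and $H=|P|^2+\epsilon^2$. Every $e_i$ with $a_i<1$ is divisible by $P$, so $h\le CH$.

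Represent $\xi$ by a fixed smooth $(0,1)$-form $\beta$ with values in $\mathcal O(-2d)$. The condition $P\in I_j$ means that $P\beta=\bar\partial q$ for a smooth section $q$. We can choose $q$ linearly in $P$, so $|q|\le C$. Regard $\bar P$ as a section of $\mathcal O(-j)$ through the metric. Then $\xi$ is also represented by
$$\beta-\bar\partial\Big(\frac{\bar Pq}H\Big)=\frac{\epsilon^2\beta}H-\frac{\epsilon^2q\,\overline{\nabla P}}{H^2}.$$
Integrating the identity
$$\tfrac12\Delta\log H=\frac{\epsilon^2|\nabla P|^2}{H^2}-\frac j2\,\frac{|P|^2}{H}$$
shows that $\int\epsilon^2|\nabla P|^2H^{-2}\le2\pi j$. The Cauchy–Schwarz inequality now gives, for $f\in\mathcal P_N$,
$$|\xi(f)|^2\le C\epsilon^2\int|f|^2H^{-2}\le Ce^{-\Lambda}\int|f|^2e^u .$$
This is the second estimate.

Finally, suppose $a_i\le\delta$. Then $|e_i|^2\le e^{\delta\Lambda}h$, and $h^{-1}\le C|e_0|^{-1/k}e^{(1-2\delta)\Lambda}$. The integral $\int|e_0|^{-1/k}$ is uniformly bounded, by Hölder's inequality applied to the $k$ linear factors of $e_0$. So $\int|e_i|^2e^u\le Ce^{(1-\delta)\Lambda}$. Dividing by $D(u)$ gives the third estimate. ∎

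We now prove that each alternative in (2.6) is sufficient.

**The case $\kappa<r$.** Take $k=r-1$, so that $M$ is empty. By Lemma 2, $\lambda(u)$ is bounded away from zero on $X$. By Lemma 1, $J_{\kappa'}$ is bounded below for any $\kappa'\in(\kappa,r)$. Hence $J_\kappa$ is coercive and attains its minimum.

**The case $\kappa>r'$.** Choose the integer $k\ge r'$ with $k<\kappa\le k+1$. Fix an interval $[\kappa_1,\kappa_2]\subset(k,k+1)$. Let $\varrho:\mathcal U\to M$ be a retraction of an open neighbourhood of $M$.

Suppose that $B',B''\in M$ satisfy $B'(1-B'')=0$. Then the largest divisor of $B'$ is contained in the smallest divisor of $B''$, so the segment from $B'$ to $B''$ lies in $M$. By compactness there is $\epsilon_0>0$ such that the $\epsilon_0$-neighbourhood of $M$ lies in $\mathcal U$ and
$$\operatorname{dist}(B',M)<\epsilon_0,\quad B''\in M,\quad\|B'(1-B'')\|<\epsilon_0\qquad\Longrightarrow\qquad[B',B'']\subset\mathcal U. \tag{6.4}$$
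By Lemmas 1 and 2, there are $L$ and $J_0$ such that $\operatorname{dist}(\Psi_L(u),M)<\epsilon_0$ whenever $J_{\kappa_2}(u)\le J_0$.

For $B\in M$ let $B^\sharp=\min(1,B/\delta)$. The segment $[B,B^\sharp]$ lies in $M$. Since $\chi_L(x)\le e^{2L}x$, Lemma 3 shows that, uniformly on $M$ as $\Lambda\to\infty$,
$$J_{\kappa_1}(\Phi_\Lambda(B))\to-\infty,\qquad \Psi_L(\Phi_\Lambda(B))\,(1-B^\sharp)\to0 .$$
Fix $\Lambda$ so large that $J_{\kappa_1}\circ\Phi_\Lambda\le J_0-1$ and the norm of the second expression is less than $\epsilon_0$. By (6.4), the map $\varrho\circ\Psi_L\circ\Phi_\Lambda$ is homotopic to $B\mapsto B^\sharp$, and hence to the identity of $M$.

Let $\Gamma$ be the set of continuous extensions of $\Phi_\Lambda$ to the cone over $M$. It is nonempty because $X$ is a vector space. For $\kappa'\in[\kappa_1,\kappa_2]$ put
$$v(\kappa')=\inf_{\gamma\in\Gamma}\max J_{\kappa'}\circ\gamma .$$
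Note that $J_{\kappa_2}\le J_{\kappa'}\le J_{\kappa_1}$. If some $\gamma$ had $J_{\kappa'}\circ\gamma\le J_0$, then $\varrho\circ\Psi_L\circ\gamma$ would contract $M$, contrary to Proposition 2. Thus $v(\kappa')\ge J_0$, while $J_{\kappa'}\le J_0-1$ on $\Phi_\Lambda(M)$.

We apply Struwe's monotonicity argument [22]. The function $v$ is nonincreasing, so it is differentiable almost everywhere. At such a point $\kappa'$, take $\varepsilon_n\downarrow0$ and $\gamma_n\in\Gamma$ with
$$\max J_{\kappa'-\varepsilon_n}\circ\gamma_n\le v(\kappa'-\varepsilon_n)+\varepsilon_n .$$
Then $\max J_{\kappa'}\circ\gamma_n\to v(\kappa')$. At points of $\gamma_n$ where $J_{\kappa'}\ge v(\kappa')-\varepsilon_n$, the difference $J_{\kappa'-\varepsilon_n}-J_{\kappa'}$ is $O(\varepsilon_n)$, so $\mathcal E$ is bounded there. The deformation lemma, applied on a bounded set, yields a bounded Palais–Smale sequence and hence a critical point.

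Vortices of class $[\xi]$ therefore exist for almost every $\kappa'\in(k,k+1)$. Choose such values $\kappa_n\uparrow\kappa$. Since $k\ge r'\ge d$, the corresponding parameters satisfy $0<\alpha_n\le\alpha$. Proposition 1 gives a vortex of class $[\xi]$ at $\kappa$. This completes the proof of the Theorem. ∎

## 7 Moduli spaces and instantons

**Vortex numbers.** The largest value of $r(\xi)$ is $\lfloor N/2\rfloor+1$. So the smallest value of the right side of (1.3) is $0$ for even $N$ and $1/2$ for odd $N$. This proves Corollary 1 for $\tau\ne1$. At $\tau=1$, even $N$ is covered by [2] and odd $N$ is excluded by (2.7). Odd vortex numbers are thus absent on the whole interval $1/2\le\tau\le3/2$ and present everywhere outside it.

**Rational maps.** In the ranges of Corollary 2 we have $|\alpha|<1$, so (1.3) holds exactly when $r(\xi)$ is maximal. By the Theorem, the class map is a continuous bijection from the moduli space onto this open set. In these ranges $d+\alpha\notin\mathbb Z$, so the map is proper by Proposition 1. It is therefore a homeomorphism.

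For even $N$, maximal rank means that $V_\xi\cong\mathcal O(d)\oplus\mathcal O(d)$. The surjection onto $\mathcal O(2d)$ is then a pair of coprime elements $P,Q\in\mathcal P_d$, defined up to $\mathrm{GL}(2,\mathbb C)$. Conversely, every such pair defines an extension. So the classes correspond to rational maps $P/Q$ modulo Möbius transformations of the target, and Corollary 2 follows.

Manton's parametrization thus survives the loss of integrability, with three fewer real moduli. The quotient by $\mathrm{PGL}(2,\mathbb C)$ is the one that Walton [5] proposed on physical grounds at $\tau=1$.

**Instantons.** Let $\Sigma$ be a compact quotient of $H^2$ of genus $g>1$. The ansatz of [1] turns each vortex into a self-dual connection on $S^2\times\Sigma$, with charge of absolute value $(g-1)N$. It involves a square root of $E$, so for odd $N$ the structure group is $\mathrm{SU}(1,1)/\{\pm1\}$. Corollary 1 gives the exact radii for which instantons of this form exist, and Corollary 2 describes all of them for $R_1^2\le\frac32R_2^2$, $R_1\neq R_2$.

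**Range of uniqueness.** Part (b) cannot be extended beyond $\tau=2$, because it fails for $N=0$ and $2<\tau<3$ [10]. For $3/2<\tau\le2$ it is known when $N=0$ [9]. We have not settled this interval for $N>0$.
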